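# A one-particle proof of the q-TASEP moment formulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Borodin–Corwin nested contour integral formula for the joint $q$-moments of the Poisson, geometric and Bernoulli $q$-TASEPs. The particle-dependent and time-dependent parameters are arbitrary. The discrete dynamics enters only through one exchange relation for a single particle, which does not depend on the order of the moment. This relation replaces the $q$-binomial identities and cluster expansions of the duality proof.

## 1. The theorem

Fix $q\in(0,1)$ and $a_1,\dots,a_N>0$. Describe particles $x_1>\dots>x_N$ by $\lambda_n=x_n+n$. The step initial condition is $\lambda=0$, and the state space is
$$\Omega=\{\lambda\in\mathbb Z^N:\lambda_1\ge\dots\ge\lambda_N\ge0\}.$$
Put $\lambda_0=\infty$ and $q^\infty=0$. The gap in front of particle $n$ is $m_n=\lambda_{n-1}-\lambda_n$. The three dynamics of [BC] are as follows.

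* **Poisson.** In continuous time, $\lambda_n$ increases by one at rate $a_n(1-q^{m_n})$.

* **Geometric step** with parameter $\alpha>0$, where $a_n\alpha<1$ for all $n$. Independently and in parallel, $\lambda_n$ increases by $j$ with probability $p_{m_n}(j)$. Here, with $c=a_n\alpha$,
$$p_m(j)=c^j(c;q)_{m-j}\frac{(q;q)_m}{(q;q)_j\,(q;q)_{m-j}}\quad(0\le j\le m),\qquad (c;q)_m=\prod_{0\le i<m}(1-cq^i),$$
and $p_m(j)=0$ otherwise. The value $m=\infty$ is allowed.

* **Bernoulli step** with parameter $\beta>0$. The particles are updated in the order $1,\dots,N$. With $b=a_n\beta$, the coordinate $\lambda_n$ increases by one with probability $\frac{b}{1+b}$ if particle $n-1$ has just jumped, and with probability $\frac{b}{1+b}(1-q^{m_n})$ otherwise.

Fix $k\ge1$ and set
$$\mathbb W=\{\mathbf n\in\mathbb Z^k:N\ge n_1\ge\dots\ge n_k\ge0\},\qquad \varphi_n(z)=\prod_{i=1}^n\frac{a_i}{a_i-z}.$$

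**Theorem** (Borodin–Corwin [BC, Theorem 2.1 and Remark 2.2]). *Start from $\lambda=0$. Run, in any order, the Poisson dynamics for total time $\tau\ge0$, finitely many geometric steps with parameters $\alpha_s$, and finitely many Bernoulli steps with parameters $\beta_s$. Put*
$$g(z)=e^{(q-1)\tau z}\prod_s(1-\alpha_sz)\prod_s\frac{1+q\beta_sz}{1+\beta_sz}.\tag{1}$$
*Then for every $\mathbf n\in\mathbb W$,*
$$\mathbb E\prod_{j=1}^kq^{\lambda_{n_j}}=\frac{(-1)^kq^{k(k-1)/2}}{(2\pi\mathrm i)^k}\oint_{\gamma_1}\!\!\cdots\oint_{\gamma_k}\ \prod_{A<B}\frac{z_A-z_B}{z_A-qz_B}\ \prod_{j=1}^k\varphi_{n_j}(z_j)\,g(z_j)\,\frac{dz_j}{z_j}.\tag{2}$$
*Each $\gamma_A$ is a positively oriented simple closed contour. It encloses $a_1,\dots,a_N$ and $q\gamma_B$ for all $B>A$, but not $0$ or any pole of $g$.*

If only one type of dynamics is run, $g(z)$ is the ratio $f_t^\ell(qz)/f_t^\ell(z)$ of [BC]. This gives the three cases of their Theorem 2.1.

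## 2. Earlier proofs, and what is new

The Poisson case was obtained from Macdonald processes [BC2, BCGS] and by Markov duality [BCS]. The discrete cases were proved in [BC] by extending the duality method. That proof has three parts.

1. It derives closed evolution equations for the moments of every order. These have $q$-binomial coefficients that depend on the clusters of equal $n_j$. The geometric case needs a $q$-series identity [BC, Lemma 3.7]. The Bernoulli case needs a separate computation with contiguous relations for the coefficients [BC, Lemma 3.8].
2. By a further $q$-binomial expansion, it identifies these equations with free equations subject to two-body boundary conditions [BC, Lemmas 4.3 and 4.4].
3. It checks that the integral solves the free system, and appeals to uniqueness.

Barraquand [Ba] replaced the proof of the geometric identity in part 1 by a short symmetric recurrence, in the more general $q$-Hahn setting of [Po, Co]. The argument of [BC] with this improvement is the simplest earlier proof of the whole theorem that I know. Other routes to formulas of this type use $q$-randomized RSK together with Macdonald processes [MP], or vertex models [CP, BP, OP, BK]. They prove more, but need more machinery.

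**What is new** is the proof. I write the observable in (2) as an ordered product of $k$ operators applied to the constant function $1$. The transition operator then passes through this product one factor at a time, by Lemma 1. That lemma concerns one particle and does not involve $k$. In the geometric case it is the ratio of two jump probabilities. In the Bernoulli case it is the identity $R(XR-C)=(RX-C)R$ for commuting $R$ and $C$.

On the particle side, the two-body boundary condition becomes the fact that a shift $q$-commutes with multiplication by $q^y$. The coefficients of the evolution equations are therefore never computed, and none of the identities in parts 1 and 2 is needed.

**What is borrowed.** The residue computations and the use of triangularity for uniqueness follow [BCS, BC], and the Poisson limit is noted in [BC]. All are proved below. Treating two-body boundary conditions as quadratic relations between noncommuting letters appears in [Po], and the operators below are close to the $q$-boson operators of [SW]. Lemma 1 has relatives in [BC, Lemma 6.1], for Macdonald operators acting on the parameters $a_i$, and in Korff's quantum Bäcklund relations for periodic $q$-bosons [Ko]. The proof does not rely on any result from these papers.

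## 3. Proof

The integral in (2) does not depend on the choice of contours (see Section 4). We fix circles in the right half-plane, which serve for every $g$ of the form (1).

### 3.1. The exchange relation

We work with bounded functions on $\Omega$. For $1\le n\le N$, let $X_n$ be multiplication by $q^{\lambda_n}$, let $T_n$ be the shift $\lambda_n\mapsto\lambda_n+1$ of the argument, and put
$$D_n=a_n(X_n-X_{n-1})T_n,\qquad X_0=D_0=0.$$
The coefficient $X_n-X_{n-1}$ vanishes exactly when the shift would leave $\Omega$, so $D_n$ is well defined.

Let $\mathcal F_n$ be the space of functions that depend only on $\lambda_1,\dots,\lambda_n$. Both $X_n$ and $D_n$ preserve $\mathcal F_n$.

Let $P$ be the transition operator of one discrete step, $PF(\lambda)=\mathbb E[F(\lambda')\mid\lambda]$. Set
$$(u,v)=(0,-\alpha)\ \text{ for a geometric step},\qquad (u,v)=(\beta,q\beta)\ \text{ for a Bernoulli step}.$$

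**Lemma 1.** *For $0\le n\le N$ and $F\in\mathcal F_n$,*
$$P\,(X_n+uD_n)\,F=(X_n+vD_n)\,P\,F.$$

*Proof.* The case $n=0$ is trivial. For $n\ge1$, fix $\lambda_1,\dots,\lambda_{n-1}$ and condition on their new values $\lambda'_1,\dots,\lambda'_{n-1}$. The law of these new values does not depend on $y=\lambda_n$, the only variable that $D_n$ shifts. So it suffices to prove the relation for the conditional transition operator $K$ of particle $n$, acting on functions of $y$.

Write $X=X_n$, $T=T_n$ and $a=a_n$, so that $TX=qXT$. With the constants $V=q^{\lambda_{n-1}}$ and $V'=q^{\lambda'_{n-1}}$, the claim is
$$K\,\big[X+ua(X-V')T\big]=\big[X+va(X-V)T\big]\,K.\tag{3}$$
Values of a function outside the state space occur here only with coefficient zero, so they may be assigned arbitrarily.

*Geometric step.* Here $K=\sum_jp_m(j)T^j$, where $m=\lambda_{n-1}-y$ and $V=q^mX$. Comparing coefficients of $T^j$ and dividing by $X$, we see that (3) says
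$$(1-q^j)\,p_m(j)=a\alpha\,(1-q^m)\,p_{m-1}(j-1).$$
This is immediate from the formula for $p_m(j)$, also when $m=\infty$. Both sides vanish unless $1\le j\le m$.

*Bernoulli step.* Put $b=a\beta$ and $R=(1+b)K$. There are two cases, and in each we define an operator $C$:

| | $V'$ | $R$ | $C$ |
|---|---|---|---|
| particle $n-1$ jumped | $qV$ | $1+bT$ | $qbVT$ |
| otherwise (including $n=1$) | $V$ | $1+bVX^{-1}+b(1-VX^{-1})T$ | $bV$ |

In both cases $C$ commutes with $R$, and the two brackets in (3) are
$$X+b(X-V')T=XR-C,\qquad X+qb(X-V)T=RX-C.$$
So (3) is the identity $R(XR-C)=(RX-C)R$. ∎

For $\mathbf n\in\mathbb W$ and $S\subseteq\{1,\dots,k\}$, define a function on $\Omega$ by
$$O(\mathbf n,S)=Y_1Y_2\cdots Y_k\,1,\qquad Y_j=\begin{cases}D_{n_j},&j\in S,\\ X_{n_j},&j\notin S.\end{cases}$$
Thus $O(\mathbf n,\varnothing)$ is the observable in (2), and
$$\sum_Su^{|S|}O(\mathbf n,S)=(X_{n_1}+uD_{n_1})\cdots(X_{n_k}+uD_{n_k})\,1,$$
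with the convention $0^0=1$. Since $n_1\ge\dots\ge n_k$, the $j$-th factor acts on an element of $\mathcal F_{n_j}$. Applying Lemma 1 to each factor in turn, and using $P1=1$, we get
$$P\sum_Su^{|S|}O(\mathbf n,S)=\sum_Sv^{|S|}O(\mathbf n,S).\tag{4}$$

### 3.2. A recursion shared by both sides

Let $I_g(\mathbf n,S)$ be the right side of (2) with the extra factor $\prod_{j\in S}z_j$ in the integrand. Put $n_{k+1}=0$, and let $\mathbf e_j$ be the $j$-th unit vector.

Call an array of numbers $M(\mathbf n,S)$ *regular* if it has the following two properties.

* It vanishes when $n_k=0$.
* Whenever $n_k\ge1$, $1\le j\le k$ and $S\subseteq\{1,\dots,j-1\}$,
$$M(\mathbf n,S\cup\{j\})=\begin{cases}q\,M(\mathbf n,S\cup\{j+1\}),&n_j=n_{j+1},\\[2pt] a_{n_j}\big(M(\mathbf n,S)-M(\mathbf n-\mathbf e_j,S)\big),&n_j>n_{j+1}.\end{cases}\tag{5}$$

In the first line of (5) we have $j<k$, and in the second $\mathbf n-\mathbf e_j\in\mathbb W$. Regular arrays form a vector space.

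**Lemma 2.** *For every probability law $\mu$ on $\Omega$ and every $g$ of the form (1), the arrays $\mathbb E_\mu O$ and $I_g$ are regular.*

*Proof.* We have $O(\mathbf n,S)=0$ when $n_k=0$, since $X_0=D_0=0$. The first line of (5) holds because $D_nX_n=qX_nD_n$. The second holds because $D_n=a_n(X_n-X_{n-1})$ on $\mathcal F_{n-1}$.

For $I_g$, note that $z_A/q$ lies outside $\gamma_B$ whenever $A<B$ and $z_A\in\gamma_A$. If $n_k=0$, the integrand therefore has no pole in $z_k$ inside $\gamma_k$, and $I_g(\mathbf n,S)=0$. The second line of (5) is the identity
$$z\varphi_n(z)=a_n\big(\varphi_n(z)-\varphi_{n-1}(z)\big).$$

In the first line of (5), the difference of the two sides carries the factor $z_j-qz_{j+1}$, which cancels the same factor in the denominator. Fix the other variables. Since $n_j=n_{j+1}$, what remains is a constant times
$$\oint_{\gamma_j}\oint_{\gamma_{j+1}}(z_j-z_{j+1})\,G(z_j)\,G(z_{j+1})\,dz_{j+1}\,dz_j,$$
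where
$$G(z)=\frac{\varphi_{n_j}(z)g(z)}z\prod_{A<j}\frac{z_A-z}{z_A-qz}\prod_{B>j+1}\frac{z-z_B}{z-qz_B}.$$
The two contours enclose the same poles of $G$, namely those among the $a_i$ and the $qz_B$. So we may take the contours equal, and the integral vanishes by antisymmetry. ∎

**Lemma 3.** *Let $u\ge0$. If $M$ is regular and $\sum_Su^{|S|}M(\mathbf n,S)=0$ for all $\mathbf n\in\mathbb W$, then $M=0$.*

*Proof.* Induct on $n_1+\dots+n_k$. We may assume $n_k\ge1$. By induction, the term $M(\mathbf n-\mathbf e_j,S)$ in (5) vanishes. So (5) either increases the largest element of a nonempty set or deletes it, at the cost of a positive factor. Repeating this gives $M(\mathbf n,S)=c_SM(\mathbf n,\varnothing)$ with $c_S>0$. Since $\sum_Su^{|S|}c_S>0$, the hypothesis forces $M(\mathbf n,\varnothing)=0$. Hence $M(\mathbf n,S)=0$ for all $S$. ∎

### 3.3. Proof of the theorem

Say that a law $\mu$ *has symbol* $g$ if $\mathbb E_\mu O(\mathbf n,\varnothing)=I_g(\mathbf n,\varnothing)$ for all $\mathbf n\in\mathbb W$. This is exactly (2).

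**The step initial condition has symbol $1$.** If $n_k=0$, both sides vanish. Otherwise we must show that $I_1(\mathbf n,\varnothing)=1$. As a function of $z_1$, the integrand is $O(z_1^{-2})$ at infinity, and its only pole outside $\gamma_1$ is $0$. At $z_1=0$ we have $\varphi_{n_1}=1$, and each of the $k-1$ cross factors involving $z_1$ equals $q^{-1}$. So $\frac1{2\pi\mathrm i}\oint dz_1$ removes $z_1$ and produces the factor $-q^{-(k-1)}$. Repeating this for $z_2,\dots,z_k$ cancels the prefactor $(-1)^kq^{k(k-1)/2}$.

**A discrete step multiplies the symbol by $\frac{1+vz}{1+uz}$.** Let $\mu$ have symbol $g$, and put $\tilde g(z)=g(z)\frac{1+vz}{1+uz}$. Lemma 2, together with Lemma 3 for the parameter value $0$, gives $\mathbb E_\mu O(\mathbf n,S)=I_g(\mathbf n,S)$ for all $S$. By (4),
$$\sum_Su^{|S|}\,\mathbb E_{\mu P}O(\mathbf n,S)=\sum_Sv^{|S|}\,\mathbb E_\mu O(\mathbf n,S)=\sum_Sv^{|S|}I_g(\mathbf n,S)=\sum_Su^{|S|}I_{\tilde g}(\mathbf n,S).$$
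The last equality holds because $\prod_j(1+vz_j)g(z_j)=\prod_j(1+uz_j)\tilde g(z_j)$. Now Lemma 3, applied to the regular array $\mathbb E_{\mu P}O-I_{\tilde g}$, shows that $\mu P$ has symbol $\tilde g$.

The multiplier is $1-\alpha z$ for a geometric step and $\frac{1+q\beta z}{1+\beta z}$ for a Bernoulli step, as in (1).

**The Poisson dynamics for time $\tau$ multiplies the symbol by $e^{(q-1)\tau z}$.** Let $L$ be its generator, which is bounded, and let $P_\beta$ be the Bernoulli operator. In a Bernoulli step, particle $n$ alone jumps with probability $\beta a_n(1-q^{m_n})+O(\beta^2)$, and two or more particles jump with probability $O(\beta^2)$. These estimates are uniform in $\lambda$. Hence $\|P_\beta-e^{\beta L}\|=O(\beta^2)$ on bounded functions. Both operators are contractions, so $\|P_{\tau/r}^{\,r}-e^{\tau L}\|=O(1/r)$ as $r\to\infty$.

If $\mu$ has symbol $g$, then $\mu P_{\tau/r}^{\,r}$ has symbol
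$$g(z)\left(\frac{1+q\tau z/r}{1+\tau z/r}\right)^{r}.$$
This converges to $g(z)e^{(q-1)\tau z}$ uniformly on the contours. Letting $r\to\infty$ in (2) proves the claim.

The three statements together prove the theorem. ∎

## 4. Routine facts about the statement

For completeness, we check that the objects in the theorem are well defined.

**The weights $p_m$ sum to one.** Directly from the definition,
$$p_{m+1}(j)=(1-cq^{m-j})\,p_m(j)+cq^{m-j+1}\,p_m(j-1).$$
Summing over $j$ shows that the total mass does not depend on $m$, and for $m=0$ it is $1$. The case $m=\infty$ follows by dominated convergence, since $0\le p_m(j)\le c^j/(q;q)_\infty$.

**Contours exist, and their choice is irrelevant.** Take for $\gamma_j$ the circle with diameter $[r_j,\rho]$, where $\rho>\max_i a_i$, $0<r_k<\min_i a_i$, and $0<r_j<qr_{j+1}$ for $j<k$. These circles lie in the right half-plane, while the poles of $g$ are negative, so they satisfy the conditions of the theorem.

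For any contours as in the theorem, evaluate (2) by residues in the order $z_k,\dots,z_1$. By induction, the poles in $z_j$ inside $\gamma_j$ are among the points $q^sa_i$ with $0\le s\le k-j$, because a residue at such a point creates poles in the remaining variables only at $q^{s+1}a_i$. Every allowed $\gamma_j$ encloses all of these points. So the value is the same for all allowed contours.

**Scope.** In [BC], the Fredholm determinant formulas of Theorem 2.4 are deduced from (2) by the general procedure of [BC2, BCS]. That application is unchanged and is not repeated here.
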